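\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ad}{ad}
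\DeclareMathOperator{\dive}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Weak solutions to H\"ormander equations of arbitrary order]{Weak solutions to H\"ormander equations with drift and diffusion of arbitrary order: regularity, existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve evolution equations that combine a smooth drift with a rough diffusion of any order $2\beta>0$ along smooth vector fields. If the fields are of finite type, for instance under H\"ormander's condition on a closed manifold, then weak solutions exist, are unique, obey the energy equality and gain along every bracket the number of derivatives predicted by scaling. The resulting Sobolev exponent is optimal for every system. For nilpotent systems the estimates are scale invariant. This extends the main theorem of Auscher, Imbert and Niebel on Kolmogorov--Fokker--Planck equations and answers a question of theirs. Without the finite type assumption the gain can disappear, and well-posedness holds for all systems if and only if $\beta\le2$.
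\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Auscher, Imbert and Niebel \cite[Theorem~1.5]{AIN} showed that the equation $(\partial_t+v\cdot\nabla_x)f+\cA f=S$ is well posed for every rough diffusion $\cA$ of order $2\beta>0$ in the velocity. Solutions are continuous in time, satisfy the energy equality and gain $\beta/(2\beta+1)$ derivatives in $x$, and sources may be taken in the dual classes. Their proof rests on an explicit Fourier formula. They ask in \cite[Section~1.7]{AIN} what can be done for operators of Kolmogorov type and for H\"ormander's sums of squares with drift.

We extend their theorem to both classes, for all $\beta>0$ and with the optimal exponents. We also determine what survives when nothing is assumed about the brackets. Below we describe the equations, state the results and the estimate behind them, and compare them with earlier work.

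\subsection{H\"ormander equations with rough diffusion}

Let $M$ be a smooth manifold without boundary, equipped with a smooth positive density, and let $\Omega=\R_t\times M$. For a smooth real vector field $W$ we write $W(c)$ for the derivative of a function $c$ along $W$, and we set
\[
Wf=W(f)+\tfrac12(\dive W)f .
\]
This operator is skew-symmetric, and the convention respects brackets. We fix smooth real vector fields $X_0,\dots,X_m$ on $\Omega$ with $X_0(t)=1$ and $X_j(t)=0$ for $j\ge1$. They may depend on time. We study
\begin{equation}\label{eq:main}
X_0f+\cA f=S,
\end{equation}
where $\cA$ is a diffusion along $X_1,\dots,X_m$.

The \emph{brackets} are the fields $X_I=[X_{j_1},[X_{j_2},\dots,X_{j_k}]]$, where $I=(j_1,\dots,j_k)$, $k\ge1$ and $0\le j_i\le m$. Let $\cC$ be the algebra of smooth real functions on $\Omega$ that are bounded together with all their iterated derivatives along $X_0,\dots,X_m$. \emph{Throughout the article} we assume the following control at infinity.
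\begin{enumerate}
\item[(H0)] There is a smooth proper function $\varrho\colon\Omega\to[0,\infty)$ such that $X_j(\varrho)\in\cC$ and $\dive X_j\in\cC$ for $0\le j\le m$.
\end{enumerate}
It holds for time-independent fields on a closed manifold, with $\varrho=\log(1+t^2)$, and for fields with affine coefficients on $\R^d$, with $\varrho=\log(1+t^2+|x|^2)$. The system is of \emph{finite type} if the following holds.
\begin{enumerate}
\item[(H1)] There is a finite set of brackets of which every bracket is a linear combination with coefficients in $\cC$.
\end{enumerate}
The brackets need not span the tangent space.

For a finite family $\bW$ of fields with $W(\varrho)$ bounded for all $W\in\bW$, we let
\[
D_\bW=\Big(-\sum_{W\in\bW}W^2\Big)^{1/2}
\]
on $L^2=L^2(\Omega)$, see Lemma~\ref{lem:sa}. For a single field we write $|W|$. We partition $X_1,\dots,X_m$ into groups $\bX_1,\dots,\bX_p$, choose orders $\beta_1,\dots,\beta_p>0$, and set $B_\nu=D_{\bX_\nu}^{\beta_\nu}$. The main case is $p=1$, where we write $\beta=\beta_1$. The energy space is
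\[
V=\bigcap_{\nu=1}^p\dom B_\nu,\qquad \|f\|_{\dot V}^2=\sum_{\nu=1}^p\|B_\nu f\|^2,\qquad \|f\|_V^2=\|f\|^2+\|f\|_{\dot V}^2 .
\]
The operator $\cA$ is given by $\pair{\cA f}h=a(f,h)$, where $a$ is a sesquilinear form on $V$. We always assume that $a$ is local in time: $a(\theta f,h)=a(f,\theta h)$ for bounded measurable real $\theta=\theta(t)$. We call $a$ \emph{elliptic} if, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{eq:ell}
|a(f,h)|\le\Lambda\|f\|_V\|h\|_V,\qquad \Re a(f,f)\ge\lambda\|f\|_V^2 .
\end{equation}

The model is $\cA_0=1+\sum_{\nu=1}^pB_\nu^2$, which equals $1+(-\sum_{j\ge1}X_j^2)^\beta$ if $p=1$. For $\beta=1$ one can take $1-\sum X_ia_{ij}X_j$ with a bounded, measurable, coercive complex matrix. For $p=m$ and $0<\beta_j<1$ one can take jumps along the flows,
\[
a(f,h)=\pair fh+\sum_{j=1}^m\int_\R\int_\Omega k_j(z,\tau)\,(e^{\tau X_j}f-f)\,\overline{(e^{\tau X_j}h-h)}\,\frac{\dd z\dd\tau}{|\tau|^{1+2\beta_j}},
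\]
with measurable $k_j$ lying between two positive constants.

\subsection{Weak solutions: main results and consequences}

We give $X_0$ the weight $w_0=2$ and $X_j\in\bX_\nu$ the weight $w_j=1/\beta_\nu$. The weight of $X_I$ is $w(I)=w_{j_1}+\dots+w_{j_k}$. Scaling predicts a gain of $1/w(I)$ derivatives along $X_I$. To measure it, we extend $B_1,\dots,B_p$ to an \emph{arbitrary} finite list $B_1,\dots,B_n$ of operators
\begin{equation}\label{eq:B}
D_\bW^{1/w},\qquad \bW\text{ a finite family of brackets, other than $X_0$, of weight at most }w .
\end{equation}
Such an operator is \emph{homogeneous} if all members of $\bW$ have weight exactly $w$. We also set $B_0=|X_0|^{1/2}$. For $g\in L^2$ and $s\ge0$, $B_\nu^sg$ denotes the distribution $h\mapsto\pair g{B_\nu^sh}$. The sources are
\begin{equation}\label{eq:S}
S=g+\sum_{\nu=0}^nB_\nu g_\nu+S_*,\qquad [S]:=\|g\|+\sum_{\nu=0}^n\|g_\nu\|+\|S_*\|_{L^1_tL^2_x}<\infty .
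\end{equation}

\begin{defn}[Weak solutions]\label{def:weak}
A function $f\in V$ is a weak solution to \eqref{eq:main} if $-\pair f{X_0h}+a(f,h)=\pair Sh$ for all $h\in\cD=C_c^\infty(\Omega)$.
\end{defn}

\begin{thm}[Existence, uniqueness and regularity]\label{thm:main}
Let $\beta_1,\dots,\beta_p>0$. Assume \textup{(H1)} and \eqref{eq:ell}. For $S$ as in \eqref{eq:S}, equation \eqref{eq:main} has exactly one weak solution $f\in V$, and the following hold.
\begin{enumerate}
\item $\|f\|+\sum_{\nu=1}^n\|B_\nu f\|\lesssim[S]$.
\item If $S_*=0$, then $\||X_0|^{1/2}f\|\lesssim[S]$.
\item If $g_0=0$, then $f\in C_0(\R;L^2_x)$ and $\sup_t\|f(t)\|_{L^2_x}\lesssim[S]$. For every interval $J=(s,t)$,
\begin{equation}\label{eq:energy}
\|f(t)\|_{L^2_x}^2+2\Re a(f,\one_Jf)=\|f(s)\|_{L^2_x}^2+2\Re\int_{J\times M}\Big((g+S_*)\bar f+\sum_{\nu=1}^ng_\nu\overline{B_\nu f}\Big).
\end{equation}
\end{enumerate}
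The constants depend on $a$ only through $\lambda$ and $\Lambda$.
\end{thm}

In particular $|X_I|^{1/w(I)}f\in L^2$ for every bracket other than $X_0$. If $p=1$ and $I$ contains $k_0$ indices equal to $0$ and $k_1$ other indices, this is a gain of
\[
\frac{\beta}{2\beta k_0+k_1}
\]
derivatives. The Cauchy problem is solved in Corollary~\ref{cor:cauchy}.

For nilpotent systems the term $\|f\|$ can be removed from assumptions and conclusions. Let $\dot V$ consist of the functions $f$ such that $\one_Jf\in V$ for all bounded intervals $J$ and $\|f\|_{\dot V}:=\sup_J\|\one_Jf\|_{\dot V}<\infty$. Since $a$ and $B_1,\dots,B_n$ are local in time, Definition~\ref{def:weak} and the condition $B_\nu f\in L^2$ make sense on $\dot V$.

\begin{thm}[Scale-invariant version]\label{thm:hom}
Assume that $X_0,\dots,X_m$ are time-independent and divergence free, and that they generate a nilpotent Lie algebra. Assume that no non-zero element of $L^2(M)$ is annihilated by all brackets other than $X_0$. Let $B_1,\dots,B_n$ be homogeneous, and let $a$ satisfy \eqref{eq:ell} with $\|\cdot\|_{\dot V}$ in place of $\|\cdot\|_V$.

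For $S=\sum_{\nu=1}^nB_\nu g_\nu+S_*$ with $[S]<\infty$, equation \eqref{eq:main} has exactly one weak solution $f\in\dot V$. It belongs to $C_0(\R;L^2_x)$, satisfies \eqref{eq:energy}, and
\[
\sup_t\|f(t)\|_{L^2_x}+\sum_{\nu=1}^n\|B_\nu f\|\lesssim[S].
\]
If $S_*=0$, then also $\int_\R\|e^{\tau X_0}f-f\|^2\tau^{-2}\dd\tau\lesssim[S]^2$. The constants depend only on $\lambda$, $\Lambda$, the step, and the multi-indices and exponents defining the $B_\nu$.
\end{thm}

\begin{rem}
Take $X_0=\partial_t+v\cdot\nabla_x$, $X_j=\partial_{v_j}$, $B_1=D_v^\beta$ and $B_2=D_x^{\beta/(2\beta+1)}$. Then Theorem~\ref{thm:hom} gives \cite[Theorem~1.5]{AIN}, with the solution class used there for $\beta\ge d/2$. For $\beta<d/2$, \cite{AIN} also shows that the requirement $f\in L^2_{\mathrm{loc},t}L^2_{x,v}$ is automatic. We do not generalise this last point.
\end{rem}

\begin{rem}
Operators of Kolmogorov type correspond to $X_0=\partial_t+\mathsf Bx\cdot\nabla$ on $\R^d$, with a real matrix $\mathsf B$, and $X_j=\partial_j$ for $j\le m$. Here (H1) follows from the Cayley--Hamilton theorem, with no rank condition. The gain along $\mathsf B^k\R^m$ is $\beta/(2\beta k+1)$. Theorem~\ref{thm:hom} applies if $\mathsf B$ is nilpotent.
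\end{rem}

The exponents are optimal for each individual system.

\begin{thm}[Optimality]\label{thm:opt}
Let $s>0$, and let $\bW$ be a finite family of smooth real fields with $W(\varrho)$ bounded. Suppose that $\|D_\bW^sf\|\lesssim\|(X_0+\cA_0)f\|_{L^1_tL^2_x}$ for all $f\in\cD$. Then
\[
W(z)\in\operatorname{span}\{X_I(z): w(I)\le1/s\}\qquad\text{for all }W\in\bW,\ z\in\Omega .
\]
\end{thm}

\begin{cor}[Exact Sobolev gain]
Let $M$ be closed and the fields time-independent. Assume that the brackets other than $X_0$ span $TM$, and let $R_0$ be the least number such that those of weight at most $R_0$ do so. If $a$ is elliptic and $S\in L^2_tH^{-1/R_0}(M)+L^1_tL^2_x$, then the weak solution belongs to $L^2_tH^{1/R_0}(M)\cap C_0(\R;L^2_x)$. If $\cA=\cA_0$ and $s>1/R_0$, there is $S\in L^1_tL^2_x$ whose solution is not in $L^2_tH^s(M)$.
\end{cor}

\begin{proof}
Let $\bW$ consist of the brackets other than $X_0$ of weight at most $R_0$. A partition of unity gives (H1), and $D_\bW^2$ is an elliptic differential operator on $M$. Apply Theorem~\ref{thm:main} with $D_\bW^{1/R_0}$ in the list. The last claim follows from Theorem~\ref{thm:opt} and the closed graph theorem.
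\end{proof}

One would like to remove (H1). The next result says how far this is possible.

\begin{thm}[Systems that are not of finite type]\label{thm:nft}
Assume only \textup{(H0)}.
\begin{enumerate}
\item If all $\beta_\nu\le2$, then existence, uniqueness, and items \textup{(i)} and \textup{(iii)} of Theorem~\ref{thm:main} hold with $n=p$ and $g_0=0$.
\item For every $\beta>2$ there is a real-analytic, time-independent, divergence-free system on $M=\R\times\mathbb S^3$, with $p=1$, such that $X_0f+\cA f=0$ has a non-zero weak solution for \emph{every} elliptic form.
\item There is a smooth time-independent system $X_0,X_1$ on $\mathbb T^2$ such that, for all $\beta>0$ and $s>0$, the estimate $\||[X_0,X_1]|^sf\|\lesssim\|(X_0+\cA_0)f\|$ fails on $\cD$.
\end{enumerate}
\end{thm}

We do not know whether the non-uniqueness in (ii) can occur on a closed manifold.

\subsection{Transfer of regularity}

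Theorems~\ref{thm:main} and~\ref{thm:hom} come from the case $\sigma=1$ of an estimate in which $\cA$ does not appear.

\begin{thm}[Transfer of regularity]\label{thm:transfer}
Assume \textup{(H1)} and let $0<\sigma\le2$. Suppose that $f\in\dom B_\nu^\sigma$ for $1\le\nu\le p$, and that $X_0f=g+\sum_{\nu=0}^nB_\nu^{2-\sigma}g_\nu$ with $g,g_\nu\in L^2$. Then $f\in\dom B_\nu^\sigma$ for $0\le\nu\le n$, and
\[
\sum_{\nu=0}^n\|B_\nu^\sigma f\|\lesssim\|f\|+\sum_{\nu=1}^p\|B_\nu^\sigma f\|+\|g\|+\sum_{\nu=0}^n\|g_\nu\| .
\]
Moreover, $f$ is a limit of test functions in $\bigcap_{\nu=0}^n\dom B_\nu^\sigma$.
\end{thm}

\subsection{Highlights of the proofs}

No fundamental solution of $X_0+\cA_0$ is used. At scale $r$ we multiply each bracket by $r^{w(I)}$. Up to errors of size $r^3$, the rescaled brackets represent a nilpotent Lie algebra. In its enveloping algebra, every long product is a sum of terms ending with a high power of a generator. Hence long products of brackets applied to $f$ are controlled by the hypotheses, although only in a Sobolev norm of very negative order. At a single scale this loss of derivatives is harmless, and we obtain a Littlewood--Paley decomposition of $f$ with the exact exponents.

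In Theorem~\ref{thm:nft}(ii), a strong diffusion turns a drift tangent to the sphere into an effective drift along $\R$. This effective drift brings mass in from infinity in finite time.

\subsection{Review of literature}

\subsubsection{Kinetic equations}
Sharp transfer of regularity for $\partial_t+v\cdot\nabla_x$ goes back to Bouchut \cite{Bo}. The theory of \cite{AIN} has been extended to $L^p$, for constant diffusion, by Auscher and Niebel \cite{AN}, and to unbounded lower order terms by Auscher \cite{Au}. For $\beta=1$, Nystr\"om \cite{Ny} solves the equation in the space with half a derivative along the transport. Theorem~\ref{thm:main}(ii) is the counterpart of his variational result. From \cite{AIN} we borrow the plan of deriving well-posedness from an embedding, and the duality argument for sources in $L^1_tL^2_x$.

\subsubsection{General drifts}
For $\beta=1$, H\"ormander \cite{Ho} controlled $f$ by $\|f\|_V+\|X_0f\|_{V'}$ with an arbitrarily small loss in the Sobolev exponent. The sharp local estimates are due to Rothschild and Stein \cite{RS}, see also \cite{BZ}, so the Sobolev exponent is not new for $\beta=1$. Rough coefficients in this case are studied by Dietert and Hirsch \cite{DH}. Maximal estimates for differential operators of higher order with smooth coefficients are proved in \cite{AMY}. For fractional diffusion with constant coefficients and a linear drift, subelliptic estimates with the scaling exponents were obtained by Alphonse and Bernier \cite{AB} and Alphonse \cite{Al}, using the Fourier transform. Smoothness of densities for non-local H\"ormander operators is proved in \cite{HPZ}. We know of no earlier sharp estimate, or well-posedness theorem with these sources, for a general drift and a rough diffusion of fractional order.

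\subsubsection{Tools}
Regularity along brackets, deduced from \emph{positive} regularity along all generators, is studied in \cite{Ho,MM,PP}. Littlewood--Paley theory for weighted vector fields is developed by Street \cite{St}. Approximation by free nilpotent algebras comes from \cite{RS}. Lemma~\ref{lem:scale} adapts estimates of Nelson \cite{Ne}. Lemma~\ref{lem:alg} is a standard argument on integrable modules \cite[Chapter~3]{Ka}, and a dual statement is in \cite{ALD}. Theorem~\ref{thm:opt} uses adapted coordinates as in \cite{BS}, and Theorem~\ref{thm:nft}(i) uses the mollifiers of Friedrichs \cite{Fr}.

\subsection{Organisation of the article}
Section~\ref{s:scale} introduces the scale-dependent Sobolev spaces. Section~\ref{s:transfer} proves the transfer of regularity and the continuity in time. Solutions are constructed in Section~\ref{s:weak}, and Theorem~\ref{thm:hom} is proved in Section~\ref{s:hom}. Section~\ref{s:opt} contains the negative results.

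\subsection{Notation}
The norm of $L^2=L^2(\Omega)$ is $\|\cdot\|$, and $L^2_x=L^2(M)$. The pairing $\pair\cdot\cdot$ extends the inner product of $L^2$ and is antilinear in the second argument. Domains of operators carry their graph norms. Functions in $C_0$ are continuous and vanish at infinity. Implicit constants never depend on the scale parameters $r$ and $\rho$.

\section{Scale-dependent Sobolev spaces}\label{s:scale}

\subsection{Self-adjointness}

\begin{lem}\label{lem:sa}
Let $\bW=(W_1,\dots,W_l)$ with each $W_i(\varrho)$ bounded. Then each $\mathrm iW_i$ and each positive integer power of $-\sum W_i^2$ is essentially self-adjoint on $\cD$. In particular $\cD$ is a core for $D_\bW^s$, $s\ge0$. If $W_i(t)=0$ for all $i$, then $D_\bW^s$ commutes with bounded functions of $t$.
\end{lem}

\begin{proof}
We use Chernoff's theorem \cite[Theorem~2.2]{Ch}. It says that a formally self-adjoint first order system on a complete Riemannian manifold, with principal symbol bounded on unit covectors, has all its powers essentially self-adjoint on test functions. Choose a metric in which the $W_i$ are bounded and add $\mathrm d\varrho^2$ to it. The new metric is complete and the $W_i$ remain bounded. Our density is absorbed in the fibre metric. Apply the theorem to $\mathrm iW_i$, and to $\mathrm i$ times the system
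\[
(u,v_1,\dots,v_l)\mapsto\Big(\sum_iW_iv_i,\,W_1u,\dots,W_lu\Big).
\]
The square of this system is block diagonal, with first block $\sum W_i^2$. The last claim holds because $\sum W_i^2$ then commutes with $e^{\mathrm i\tau t}$ on $\cD$ for all real $\tau$.
\end{proof}

The flow of $W_i$ is complete, so the unitary group $e^{\tau W_i}$ preserves $\cD$.

\subsection{The nilpotent model}

Assume (H1). Fix $R\ge\max_jw_j$ such that every bracket is a $\cC$-combination of brackets of weight at most $R$. Consider the free real Lie algebra on $\xi_0,\dots,\xi_m$, where $\xi_j$ has weight $w_j$. Let $\fg$ be its quotient by the span of the brackets of weight greater than $R+3$. It is finite dimensional and nilpotent.

Choose a basis $\zeta_1,\dots,\zeta_q$ of $\fg$ that consists of brackets and contains the $\xi_j$. Let $Z_i$ be the corresponding brackets of the $X_j$. For $0<r\le1$ set
\[
Z_i^r=r^{w(\zeta_i)}Z_i,\qquad X_j^r=r^{w_j}X_j,\qquad \Delta_r=-\sum_i(Z_i^r)^2 .
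\]
For a word $\alpha=(i_1,\dots,i_k)$ of length $|\alpha|=k$, let $Z_r^\alpha=Z_{i_1}^r\cdots Z_{i_k}^r$. Let $\cP_k$ be the space of families $\sum_{|\alpha|\le k}c_{\alpha,r}Z_r^\alpha$ whose coefficients are bounded in $\cC$ uniformly in $r$. Let $\cP=\bigcup_k\cP_k$.

By (H1), $r^{\min(w(I),R)}X_I\in\cP_1$ for every $I$. So if $[\zeta_i,\zeta_j]=\sum_lc_{ij}^l\zeta_l$ in $\fg$, then
\begin{equation}\label{eq:approx}
[Z_i^r,Z_j^r]-\sum_lc_{ij}^lZ_l^r\in r^3\cP_1 .
\end{equation}
Together with the Leibniz rule this gives $\cP_k\cP_l\subset\cP_{k+l}$, $[\cP_k,\cP_l]\subset\cP_{k+l-1}$ and $\cP_k^*=\cP_k$. It also shows that $\zeta_i\mapsto Z_i^r$ induces an algebra homomorphism from the enveloping algebra $U(\fg)$ to $\cP/r^3\cP$.

For $k\in\mathbb Z$ put $\|u\|_{k,r}=\|(1+\Delta_r)^{k/2}u\|$, and let $H^k_r$ be the associated Hilbert scale. By Lemma~\ref{lem:sa} these are spaces of distributions in which $\cD$ is dense.

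\begin{lem}[Uniform ellipticity]\label{lem:scale}
For $k\ge0$ we have $\|u\|_{k,r}\sim\sum_{|\alpha|\le k}\|Z_r^\alpha u\|$ on $H^k_r$. For all $k\in\mathbb Z$ and $P\in\cP_l$,
\[
\|P_ru\|_{k,r}\lesssim\|u\|_{k+l,r},\qquad \|u\|_{k,r/2}\sim\|u\|_{k,r}.
\]
There is an integer $k_0\ge1$ such that
\begin{equation}\label{eq:Bk}
\|(1+rB_\nu)^3u\|\lesssim\|u\|_{k_0,r},\qquad0\le\nu\le n .
\end{equation}
\end{lem}

\begin{proof}
It suffices to consider $u\in\cD$. Let $N_k=\sum_{|\alpha|\le k}\|Z_r^\alpha u\|$. Integration by parts gives $|\pair{P_ru}u|\lesssim N_kN_l$ for $P\in\cP_{k+l}$. Hence $\|u\|_{k,r}\lesssim N_k$. Since $\sum_{|\alpha|=k}(Z_r^\alpha)^*Z_r^\alpha-\Delta_r^k\in\cP_{2k-1}$, we also have $N_k^2\lesssim\|u\|_{k,r}^2+N_kN_{k-1}$. The converse bound follows by induction. The next two claims are now clear for $k\ge0$. Duality, applied to each factor of $P_r$, extends them to negative $k$.

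Finally let $B_\nu=D_\bW^{1/w}$, and let $k_0$ be even with $k_0w\ge3$. Then $rB_\nu=(r^wD_\bW)^{1/w}$ and $(r^wD_\bW)^{k_0}\in\cP_{k_0}$, which gives \eqref{eq:Bk}.
\end{proof}

\subsection{A Littlewood--Paley decomposition}

\begin{lem}\label{lem:LP}
Let $N\ge1$ and $K\ge2N$ be integers and let $f\in L^2$. Set
\[
u_r=\one_{[0,1]}(\Delta_r)f,\qquad b(r)=\sum_{|\alpha|=2N}\|Z_r^\alpha f\|_{-K,r}+r^3\|f\| .
\]
Then $u_r\to f$ in $L^2$ as $r\to0$, and $\|u_{r/2}-u_r\|_{k,r}\lesssim b(r)$ for every $k\in\mathbb Z$.
\end{lem}

\begin{proof}
For $h\in\cD$ we have $\|\one_{(1,\infty)}(\Delta_r)h\|\le\|\Delta_rh\|\to0$. Density gives the convergence.

Up to sign, $\Delta_r^N$ is a sum of words of length $2N$. The spectral theorem therefore gives, for every $k$,
\begin{equation}\label{eq:LP1}
\|f-u_r\|_{-K,r}+\|\Delta_r^Nu_r\|_{k,r}\lesssim\|\Delta_r^Nf\|_{-K,r}\le b(r),\qquad\|u_r\|_{k,r}\lesssim\|f\| .
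\end{equation}
We claim that $A_k:=\sum_{|\alpha|=2N}\|Z_r^\alpha u_r\|_{k,r}\lesssim b(r)$ for every $k$. For $k\le-K-2N$ this follows from \eqref{eq:LP1}, writing $u_r=f-(f-u_r)$. For the induction step, apply
\[
\|v\|_{k,r}\lesssim\|v\|_{k-1,r}+\|\Delta_r^Nv\|_{k-2N,r}
\]
to $v=Z_r^\alpha u_r$. By \eqref{eq:approx}, $[\Delta_r^N,Z_r^\alpha]$ is a constant combination of words of length exactly $4N-1$, plus an element of $r^3\cP$. Each of these words factors as $Z_r^{\alpha'}Z_r^{\alpha''}$ with $|\alpha'|=2N-1$ and $|\alpha''|=2N$. Thus
\[
A_k\lesssim A_{k-1}+\|\Delta_r^Nu_r\|_{k,r}+r^3\|f\|\lesssim A_{k-1}+b(r),
\]
and the claim follows.

Let $d=u_{r/2}-u_r$, and note that $b(r/2)\lesssim b(r)$. By \eqref{eq:LP1}, $\|d\|_{-K,r}\lesssim b(r)$. By the claim at the scales $r$ and $r/2$, $\|\Delta_r^Nd\|_{k,r}\lesssim b(r)$. These two quantities control $\|d\|_{k,r}$, by the spectral theorem.
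\end{proof}

\section{Transfer of regularity and embeddings}\label{s:transfer}

\subsection{An algebraic lemma}

\begin{lem}\label{lem:alg}
For every $\ell\ge1$ there is $N\ge1$ such that every product of $2N$ elements of $\fg$ lies in the left ideal $\mathcal I=\sum_{j=0}^mU(\fg)\xi_j^\ell$.
\end{lem}

\begin{proof}
Let $Q=U(\fg)/\mathcal I$. For $u\in U(\fg)$ we have
\[
\xi_j^ku=\sum_{i=0}^k\binom ki(\ad\xi_j)^i(u)\,\xi_j^{k-i},
\]
and $(\ad\xi_j)^i(u)=0$ for large $i$. Hence $\xi_j$ acts locally nilpotently on $Q$, and $e^{s\xi_j}$ is a well-defined linear automorphism of $Q$.

Let $\mathfrak s$ be the span of the elements of $\fg$ that act locally nilpotently on $Q$. For $\zeta\in\fg$, the element $e^{s\ad\xi_j}\zeta$ acts on $Q$ as $e^{s\xi_j}\zeta e^{-s\xi_j}$. So $\mathfrak s$ is invariant under $e^{s\ad\xi_j}$, and hence under $\ad\xi_j$. As it contains the generators, $\mathfrak s=\fg$.

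Take a basis $\eta_1,\dots,\eta_q$ of $\fg$ whose members act locally nilpotently. By the Poincar\'e--Birkhoff--Witt theorem $Q=\R[\eta_1]\cdots\R[\eta_q]\cdot1$, so $Q$ is finite dimensional. Now grade $U(\fg)$ by giving each $\xi_j$ degree one. The ideal $\mathcal I$ is graded and has finite codimension. It therefore contains all components of large degree.
\end{proof}

\subsection{A Bernstein inequality}

We assume (H1) until the end of Section~\ref{ss:proof}. We need to control high powers of one field by powers of the sum of squares of its group. This is not automatic, because the group itself need not be of finite type.

We use the following consequence of Folland's interior $L^q$ estimates and Sobolev embedding \cite[Theorems~6.1 and~5.15]{Fo}, with $q$ large. Let $\hat\eta_j$ be the right-invariant horizontal fields of a stratified group, in exponential coordinates, and let $\hat\cL=-\sum\hat\eta_j^2$. Then, for $\ell\ge1$ and smooth $\Phi$,
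\begin{equation}\label{eq:folland}
|\hat\eta_j^\ell\Phi(0)|\lesssim\sum_{i=0}^\ell\sup_{|u|\le1}|\hat\cL^i\Phi(u)| .
\end{equation}

\begin{lem}\label{lem:bern}
Let $X_j\in\bX_\nu$ and $D=D_{\bX_\nu}$, and let $\ell,\kappa\ge1$ be integers. If $0<\rho\le1$, $g=\one_{[0,1/\rho]}(D)g$ and $h\in\cD$, then
\[
|\pair{(\rho X_j)^\ell h}g|\lesssim_{\ell,\kappa}\big(\|h\|+\rho^\kappa\|h\|_{2\ell,1}\big)\|g\| .
\]
\end{lem}

\begin{proof}
Let $\fh$ be the free nilpotent Lie algebra of step $\kappa$ with one generator $\eta_i$ for each $X_i\in\bX_\nu$. We identify it with its group and with the Lie polynomials of degree at most $\kappa$. For $u\in\fh$, let $u^\rho$ be the operator obtained by substituting $\rho X_i$ for $\eta_i$.

Say that a family $T(u)$ of operators on $\cD$ has \emph{order} $d$ if
\[
\|\partial_u^\gamma T(u)h\|_{k,1}\lesssim\|h\|_{k+d+|\gamma|,1}
\]
for all $\gamma$ and all $k\ge0$, uniformly in $|u|\le1$ and $\rho\le1$. Orders add under composition. The families $e^{su^\rho}$, $|s|\le1$, have order $0$. For $\gamma=0$ this follows from Gronwall's lemma, since $u^\rho$ is skew-symmetric and $\|[Z_1^\alpha,u^\rho]h\|\lesssim\|h\|_{|\alpha|,1}$. For other $\gamma$ it follows by induction from
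\begin{equation}\label{eq:dexp}
\partial_\zeta e^{u^\rho}=\Big(\int_0^1e^{su^\rho}\zeta^\rho e^{-su^\rho}\dd s\Big)e^{u^\rho},\qquad\zeta\in\fh .
\end{equation}
Taylor's formula gives
\[
e^{su^\rho}\zeta^\rho e^{-su^\rho}=\sum_{k<\kappa}\frac{s^k}{k!}(\ad u^\rho)^k\zeta^\rho+\int_0^s\frac{(s-s')^{\kappa-1}}{(\kappa-1)!}\,e^{s'u^\rho}\big((\ad u^\rho)^\kappa\zeta^\rho\big)e^{-s'u^\rho}\dd s' .
\]
Every bracket of length greater than $\kappa$ carries at least the factor $\rho^{\kappa}$. Hence the right-hand side equals $(e^{s\ad u}\zeta)^\rho+\rho^\kappa T(u)$ with $T$ of order $1$, uniformly in $s\in[0,1]$.

At the point $u$, the right-invariant field $\hat\eta_i$ equals $\partial_{\zeta}$, where $\zeta$ is the polynomial in $u$ determined by $\int_0^1e^{s\ad u}\zeta\dd s=\eta_i$. So \eqref{eq:dexp} gives
\[
\hat\eta_ie^{u^\rho}=\rho X_ie^{u^\rho}+\rho^\kappa T_i(u),\qquad T_i\text{ of order }1 .
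\]
By iteration, $\hat\cL^ke^{u^\rho}-(\rho D)^{2k}e^{u^\rho}$ is $\rho^\kappa$ times a family of order $2k$.

Let $\Phi(u)=\pair{e^{u^\rho}h}g$. Since $\|(\rho D)^{2k}g\|\le\|g\|$, we get $|\hat\cL^k\Phi(u)|\lesssim(\|h\|+\rho^\kappa\|h\|_{2k,1})\|g\|$ for $|u|\le1$. Moreover $\hat\eta_j^\ell\Phi(0)=\pair{(\rho X_j)^\ell h}g$. Now apply \eqref{eq:folland}.
\end{proof}

Note that the number of derivatives on $h$ does not depend on $\kappa$. From now on $\ell$ is a fixed integer with $\ell w_j\ge6$ for $0\le j\le m$.

\begin{lem}\label{lem:pure}
For $X_j\in\bX_\nu$, $f\in L^2$ and $0<r\le1$,
\[
\|(X_j^r)^\ell f\|_{-2\ell,r}\lesssim\|\min(1,rB_\nu)^3f\|+r^3\|f\| .
\]
\end{lem}

\begin{proof}
We have $\|h\|_{2\ell,1}\lesssim r^{-2\ell(R+3)}\|h\|_{2\ell,r}$. Choose $\kappa$ with $\kappa w_j\ge4\ell(R+3)$. For $r\le\tau\le\sqrt r$, Lemma~\ref{lem:bern} with $\rho=\tau^{w_j}$ gives
\begin{equation}\label{eq:bern2}
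\|(X_j^r)^\ell g\|_{-2\ell,r}\lesssim(r/\tau)^6\|g\|\qquad\text{if }g=\one_{[0,1/\tau]}(B_\nu)g .
\end{equation}
Let $\tau_i=2^ir$, and let $i_0\ge0$ be the largest index with $\tau_{i_0}\le\sqrt r$. Put $\mu=\|\min(1,rB_\nu)^3f\|$, and split $f$ according to the spectrum of $B_\nu$.

The part in $(1/r,\infty)$ has norm at most $\mu$, and contributes $O(\mu)$ by Lemma~\ref{lem:scale}. For $i<i_0$, the part in $(1/\tau_{i+1},1/\tau_i]$ has norm at most $2^{3i+3}\mu$, and contributes $O(2^{-3i}\mu)$ by \eqref{eq:bern2}. The part in $[0,1/\tau_{i_0}]$ contributes $O(r^3\|f\|)$, by \eqref{eq:bern2} and $\tau_{i_0}>\sqrt r/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}\label{ss:proof}

Let $\Theta$ be the right-hand side of the estimate, and let $r_k=2^{-k}$ for $k\ge0$. We use repeatedly a consequence of the spectral theorem: if $B\ge0$ is self-adjoint and $|\phi(s)|\lesssim\min(s,1/s)^\varepsilon$ for some $\varepsilon>0$, then
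\begin{equation}\label{eq:sq}
\sum_k\|\phi(r_kB)h\|^2\lesssim\|h\|^2 .
\end{equation}

\smallskip\noindent\emph{Step 1: long words.} Take $N$ from Lemma~\ref{lem:alg}. By \eqref{eq:approx}, each word of length $2N$ can be written as
\[
Z_r^\alpha=\sum_{j=0}^mP_{\alpha,j}(X_j^r)^\ell+r^3P_\alpha,\qquad P_{\alpha,j},P_\alpha\in\cP .
\]
Fix $K$ large. With $b$ as in Lemma~\ref{lem:LP}, Lemmas~\ref{lem:scale} and~\ref{lem:pure} give
\begin{equation}\label{eq:b}
b(r)\lesssim\|(X_0^r)^\ell f\|_{-k_0-\ell,r}+\sum_{\nu=1}^p\|\min(1,rB_\nu)^3f\|+r^3\|f\| .
\end{equation}

\smallskip\noindent\emph{Step 2: the drift.} Let $\sigma<2$. By Lemma~\ref{lem:scale} and the dual of \eqref{eq:Bk}, the first term in \eqref{eq:b} is at most a constant times
\[
r^2\|X_0f\|_{-k_0,r}\lesssim r^2\|g\|+r^\sigma\sum_{\nu=0}^n\|(rB_\nu)^{2-\sigma}(1+rB_\nu)^{-3}g_\nu\| .
\]
If $\sigma=2$, then $X_0f\in L^2$, so $\|B_0^2f\|\le\Theta$ by Lemma~\ref{lem:sa}. Splitting the spectrum of $B_0$ at $1/r$ bounds the same term by a constant times $\|\min(1,rB_0)^3f\|$. In both cases \eqref{eq:sq} and \eqref{eq:b} yield
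\[
\sum_kr_k^{-2\sigma}b(r_k)^2\lesssim\Theta^2 .
\]

\smallskip\noindent\emph{Step 3: summation.} By Lemma~\ref{lem:LP}, $f=u_1+\sum_kd_k$ in $L^2$, where $d_k=u_{r_{k+1}}-u_{r_k}$. Let $B$ be one of $B_0,\dots,B_n$. By \eqref{eq:Bk}, $\|B^\sigma u_1\|\lesssim\|f\|$ and $\|(1+r_kB)^3d_k\|\lesssim b(r_k)$. For a finite set of indices and $h\in L^2$, \eqref{eq:sq} gives
\[
\Big|\sum_k\pair{B^\sigma d_k}h\Big|\lesssim\sum_kr_k^{-\sigma}b(r_k)\,\|(r_kB)^\sigma(1+r_kB)^{-3}h\|\lesssim\Big(\sum_kr_k^{-2\sigma}b(r_k)^2\Big)^{1/2}\|h\| .
\]
So $u_{r_k}\to f$ in $\dom B^\sigma$, and $\|B^\sigma f\|\lesssim\Theta$. Each $u_r$ is a limit of test functions in $H_r^{k_0}$, and hence in $\bigcap_\nu\dom B_\nu^\sigma$. This proves the last claim.\qed

\begin{rem}\label{rem:unif}
Suppose that the fields are divergence free and nilpotent. Take $R$ equal to the step times $\max_jw_j$, so that all brackets of weight greater than $R$ vanish. Then every element of $\cP$ used above has constant coefficients determined by $\fg$ and $\fh$, and $\varrho$ is used only qualitatively. So the constant in Theorem~\ref{thm:transfer} depends only on $\sigma$, the step, and the multi-indices and exponents defining the $B_\nu$.
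\end{rem}

\subsection{Continuity in time}

Let $F=\bigcap_{\nu=1}^n\dom B_\nu$, let $F_0$ be the closure of $\cD$ in $F$, and let $F'$ be the antidual of $F_0$. It consists of the distributions $g+\sum_{\nu=1}^nB_\nu g_\nu$ with $g,g_\nu\in L^2$, and carries the quotient norm. Multiplication by $\one_J(t)$ is a contraction on $F_0$, by Lemma~\ref{lem:sa} and smooth approximation of $\one_J$. We introduce the Hilbert spaces
\[
E=F\cap\dom B_0,\qquad\cG=\{f\in V: X_0f\in F'\} .
\]

Assume (H1) for a moment. If $f\in E$, then $X_0f=B_0g_0$ with $\|g_0\|\le\|B_0f\|$, by the spectral theorem. So Theorem~\ref{thm:transfer} with $\sigma=1$ shows that $\cD$ is dense in $E$. Hence $E\subset F_0$, the antidual $E'$ consists of the distributions $g+\sum_{\nu=0}^nB_\nu g_\nu$, and $X_0\colon E\to E'$ is bounded and skew-symmetric. Theorem~\ref{thm:transfer} now reads
\begin{equation}\label{eq:E}
f\in V,\ X_0f\in E'\quad\Longrightarrow\quad f\in E,\quad\|f\|_E\lesssim\|f\|_V+\|X_0f\|_{E'} .
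\end{equation}

\begin{prop}[Embedding]\label{prop:emb}
Assume either \textup{(H1)}, or that $n=p$ and all $\beta_\nu\le2$. Then $\cD$ is dense in $\cG$, and $\cG\hookrightarrow F_0\cap C_0(\R;L^2_x)$. For $f,h\in\cG$ and $J=(s,t)$ with $-\infty\le s<t\le\infty$,
\begin{equation}\label{eq:ibp}
\pair{f(t)}{h(t)}_{L^2_x}-\pair{f(s)}{h(s)}_{L^2_x}=\pair{X_0f}{\one_Jh}+\overline{\pair{X_0h}{\one_Jf}} .
\end{equation}
\end{prop}

\begin{proof}
In both cases $\|f\|_F\lesssim\|f\|_\cG$. For test functions \eqref{eq:ibp} is an integration by parts, and it gives $\sup_t\|f(t)\|_{L^2_x}^2\le2\|X_0f\|_{F'}\|f\|_F$. So it suffices to prove the density.

Under (H1) we have $\cG\subset E\subset F_0$ by \eqref{eq:E}. A continuous antilinear functional on $\cG$ has the form $h\mapsto\pair Th+\overline{\pair{X_0h}u}$ with $T\in F'$ and $u\in F_0$. If it vanishes on $\cD$, then $X_0u=T$, so $u\in\cG\subset E$. By skew-symmetry on $E$ it then vanishes on $\cG$.

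In the second case $F=V$. Let $T_k$ be operators that preserve $\cD$, as do their adjoints. Suppose that $T_k$, $[X_j,T_k]$ and $[X_j,[X_j,T_k]]$ are uniformly bounded on $L^2$ for $0\le j\le m$. Since
\[
[X_j^2,T_k]=2[X_j,T_k]X_j+[X_j,[X_j,T_k]],
\]
the operators $T_k$ and $T_k^*$ are uniformly bounded on $\dom D_{\bX_\nu}^2$. As $\beta_\nu\le2$, interpolation bounds them on $V$, and duality bounds them on $F'$. The identity $X_0T_kf=T_kX_0f+[X_0,T_k]f$ then bounds $T_k$ on $\cG$. Hence, for $f\in\cG$, convergence $T_kf\to f$ in $L^2$ implies weak convergence in $\cG$.

Apply this first to multiplication by $\chi(\varrho/k)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. This is allowed by (H0). Then, for compactly supported $f$, apply it to Friedrichs mollifiers localised near the support of $f$. These form a bounded family of pseudodifferential operators of order zero, so they satisfy the commutator bounds. Thus the subspace $\cD$ is weakly dense in $\cG$, and hence dense.
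\end{proof}

\section{Construction of weak solutions to rough equations}\label{s:weak}

We write $L=X_0+\cA$ and $L^*=-X_0+\cA^*$, where $\cA^*$ is given by the adjoint form. By time reversal, whatever is proved for $L$ also holds for $L^*$.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:nft}(i)}

\emph{Step 1: sources in $F'$.} The map $\cA\colon V\to F'$ is bounded, so $\|f\|_\cG\lesssim\|f\|_V+\|Lf\|_{F'}$ on $\cG$. By \eqref{eq:ibp} with $J=\R$ we have $\Re\pair{X_0f}f=0$. Therefore
\[
\lambda\|f\|_V^2\le\Re\pair{Lf}f\lesssim\|Lf\|_{F'}\|f\|_\cG .
\]
Together these give $\|f\|_\cG\lesssim\|Lf\|_{F'}$. A weak solution with $S=0$ belongs to $\cG$, so it vanishes. This proves uniqueness.

The range of $L\colon\cG\to F'$ is closed. If $h\in F_0$ annihilates it, then $L^*h=0$, so $h=0$. Thus $L$ is an isomorphism. Proposition~\ref{prop:emb} gives (i) and (iii) when $g_0=0$ and $S_*=0$.

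\smallskip\noindent\emph{Step 2: sources in $L^1_tL^2_x$.} Let $S_*\in L^1_tL^2_x\cap L^2$ and $f=L^{-1}S_*$. By locality, $\Re a(f,\one_Jf)=\Re a(\one_Jf,\one_Jf)\ge0$. So \eqref{eq:energy} with $s=-\infty$ gives $\sup_t\|f(t)\|_{L^2_x}\le2\|S_*\|_{L^1_tL^2_x}$. For $T\in F'$ and $h=(L^*)^{-1}T$, \eqref{eq:ibp} and Step~1 give
\[
|\pair Tf|=|\pair{S_*}h|\le\|S_*\|_{L^1_tL^2_x}\sup_t\|h(t)\|_{L^2_x}\lesssim\|S_*\|_{L^1_tL^2_x}\|T\|_{F'} .
\]
Hence $\|f\|_F\lesssim\|S_*\|_{L^1_tL^2_x}$. For a general $S$ with $g_0=0$, approximate $S_*$ in $L^1_tL^2_x$ by square integrable functions. The solutions converge in $F\cap C_0(\R;L^2_x)$. The equation, the estimates and \eqref{eq:energy} pass to the limit. This proves Theorem~\ref{thm:nft}(i), and items (i) and (iii) of Theorem~\ref{thm:main} for $g_0=0$.

\smallskip\noindent\emph{Step 3: sources in $E'$.} Assume (H1). For $f\in E$, \eqref{eq:E} gives $\|f\|_E\lesssim\|f\|_V+\|Lf\|_{E'}$, and skew-symmetry gives $\lambda\|f\|_V^2\le\|Lf\|_{E'}\|f\|_E$. So $L\colon E\to E'$ is bounded below, and so is its adjoint $L^*$. Hence it is an isomorphism. This proves (ii), and the general case of (i) follows by linearity.\qed

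\subsection{The Cauchy problem}

\begin{cor}\label{cor:cauchy}
In the setting of Theorem~\ref{thm:main}, suppose that $g_0=0$ and that $g$, $g_\nu$ and $S_*$ vanish for $t<0$. Let $\psi\in L^2_x$. There is a unique $f\in V$ with $Lf=S+\delta_{t=0}\otimes\psi$. It vanishes for $t<0$, belongs to $C_0([0,\infty);L^2_x)$ and satisfies $f(0)=\psi$. The estimates in \textup{(i)} and \textup{(iii)} hold with $[S]+\|\psi\|_{L^2_x}$ in place of $[S]$, and \eqref{eq:energy} holds for $s\ge0$.
\end{cor}

\begin{proof}
Uniqueness is contained in Theorem~\ref{thm:main}. Suppose first that $\psi=\Psi(0)$ with $\Psi\in\cD$, and solve $Lu=S-\one_{t>0}L\Psi$. By \eqref{eq:energy}, $u(t)=0$ for $t\le0$. So $f=\one_{t>0}\Psi+u$ is a solution with the stated continuity.

Let $\theta_k$ increase smoothly from $0$ to $1$ on $[1/k,2/k]$. Then $L(\theta_kf)=\theta_kS+\theta_k'f$, and $\|\theta_k'f\|_{L^1_tL^2_x}\to\|\psi\|_{L^2_x}$. Theorem~\ref{thm:main} applied to $\theta_kf$ gives the estimates and the energy equality as $k\to\infty$. General $\psi$ follow by density.
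\end{proof}

\section{The statement in homogeneous spaces}\label{s:hom}

We prove Theorem~\ref{thm:hom}. In this section $r\ge1$.

\smallskip\noindent\emph{Step 1: existence.} In the time variable $t/r^2$, the fields $X_j^r=r^{w_j}X_j$ form a system of the same kind, and $B_\nu$ is replaced by $rB_\nu$. By Remark~\ref{rem:unif}, Theorem~\ref{thm:main} holds for this system with constants independent of $r$. Returning to the variable $t$, we find that the solution $f_r\in V$ to $(L+r^{-2})f_r=S$ satisfies
\begin{equation}\label{eq:unif}
\sup_t\|f_r(t)\|_{L^2_x}+\sum_{\nu=1}^n\|B_\nu f_r\|\lesssim[S] .
\end{equation}
If $S_*=0$, then also $\int_\R\|e^{\tau X_0}f_r-f_r\|^2\tau^{-2}\dd\tau=2\pi\|B_0f_r\|^2\lesssim[S]^2$. Along a sequence $r\to\infty$, $f_r$ converges weakly-$*$ in $L^\infty_tL^2_x$, and weakly in $F$ on bounded time intervals. The limit $f\in\dot V$ is a weak solution to $Lf=S$. It inherits these bounds by lower semicontinuity and Fatou's lemma.

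\smallskip\noindent\emph{Step 2: energy equality.} Let $u\in\dot V$ be any weak solution, and let $\theta\in C_c^\infty(\R)$ be real. Then $\theta u\in V$ and $(L+1)(\theta u)=\theta S+(\theta'+\theta)u$. By Theorem~\ref{thm:main}, $u$ is continuous with values in $L^2_x$ and satisfies \eqref{eq:energy} on bounded intervals. For the solution $f$ of Step~1 all terms in \eqref{eq:energy} converge as $t\to\infty$. Hence $e=\lim_{t\to\infty}\|f(t)\|_{L^2_x}$ exists.

\smallskip\noindent\emph{Step 3: decay.} We show that $e=0$. The argument at $-\infty$ is the same. Let $\bW_r$ consist of the fields $Z_i^r$ other than $X_0^r$, viewed on $M$. For real $s$ set $|\psi|_{s,r}=\|(1+D_{\bW_r}^2)^{s/2}\psi\|_{L^2_x}$. The structure constants of these fields do not depend on $r$. So the proof of Lemma~\ref{lem:scale} applies to these norms, uniformly in $r$. In particular, since $B_\nu$ is homogeneous,
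\begin{equation}\label{eq:BM}
\|B_\nu\psi\|_{L^2_x}\lesssim r^{-1}|\psi|_{k_0,r},\qquad1\le\nu\le n .
\end{equation}

Let $s=1/(R+3)$. For the rescaled system, $D_{\bW_r}^s$ is of the form \eqref{eq:B}, so it may be added to the list. Take $\theta\in C_c^\infty(\R)$ equal to $1$ on $[1,2]$. Then
\[
(L+r^{-2})\big(\theta(t/r^2)f\big)=\theta(t/r^2)S+r^{-2}(\theta'+\theta)(t/r^2)f .
\]
The last term is bounded in $L^1_tL^2_x$ uniformly in $r$. The estimate that gave \eqref{eq:unif} therefore yields $r^{-2}\int_{r^2}^{2r^2}|f(t)|_{s,r}^2\dd t\lesssim[S]^2$. Choose $t_r\in[r^2,2r^2]$ with
\begin{equation}\label{eq:pos}
|f(t_r)|_{s,r}\lesssim[S] .
\end{equation}

Since $a$ is bounded for $\|\cdot\|_{\dot V}$, we can write $X_0f=\sum_{\nu=1}^nB_\nu\tilde g_\nu+S_*$ with $\tilde g_\nu\in L^2$. Given $\psi\in C_c^\infty(M)$, let $h$ solve $X_0h=0$ with $h(t_r)=\psi$. Each $[X_0,Z_i^r]$ is $r^{-2}$ times a fixed combination of members of $\bW_r$. Gronwall's lemma gives $|h(t)|_{k_0,r}\lesssim|\psi|_{k_0,r}$ for $0\le t\le t_r$. Test the equation with $h$ between a fixed time $t_0\ge0$ and $t_r$, and use \eqref{eq:BM}. We obtain
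\[
|f(t_r)|_{-k_0,r}\lesssim|f(t_0)|_{-k_0,r}+\frac1r\sum_\nu\int_0^{2r^2}\|\tilde g_\nu(t)\|_{L^2_x}\dd t+\int_{t_0}^\infty\|S_*(t)\|_{L^2_x}\dd t .
\]
The second term tends to $0$ as $r\to\infty$, because $\tilde g_\nu\in L^2$. So does the first. Indeed, the functions $Z_i\psi$ with $Z_i\ne X_0$ and $\psi\in C_c^\infty(M)$ span a dense subspace of $L^2_x$ by hypothesis, and $|Z_i\psi|_{-k_0,r}\le r^{-w(\zeta_i)}\|\psi\|_{L^2_x}$. As $t_0$ is arbitrary, $|f(t_r)|_{-k_0,r}\to0$. Interpolation with \eqref{eq:pos} gives $\|f(t_r)\|_{L^2_x}\to0$. Thus $e=0$.

\smallskip\noindent\emph{Step 4: uniqueness.} Let $u\in\dot V$ solve $Lu=0$. By Step~2,
\[
\|u(t)\|_{L^2_x}^2\le\|u(0)\|_{L^2_x}^2+2\Lambda\|u\|_{\dot V}^2\qquad\text{for all }t .
\]
Given $\phi\in\cD$, Steps 1--3 provide $h\in\dot V\cap C_0(\R;L^2_x)$ with $L^*h=\phi$. Time cut-offs of $u$ and $h$ belong to $\cG$. So \eqref{eq:ibp} and locality give, for large $T$,
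\[
\pair u\phi=\pair{u(-T)}{h(-T)}_{L^2_x}-\pair{u(T)}{h(T)}_{L^2_x} .
\]
The right-hand side tends to $0$, so $u=0$.\qed

\section{Optimality and counterexamples}\label{s:opt}

\subsection{Proof of Theorem~\ref{thm:opt}}

Fix $z_0=(t_0,x_0)$. Near $z_0$ we add coordinate vector fields to the generators, with a weight greater than $\max(2,1/s)$. The brackets now span the tangent space, and those of weight at most $1/s$ are unchanged. Choose brackets $Y_1,\dots,Y_d$, of weights $\omega_1,\dots,\omega_d$, with the following property. For every $w$, the vectors $Y_i(z_0)$ with $\omega_i\le w$ form a basis of the span at $z_0$ of the brackets of weight at most $w$. In the coordinates
\[
y\mapsto\exp(y_1Y_1)\circ\dots\circ\exp(y_dY_d)(z_0)
\]
we have $\partial_y^\gamma u(0)=Y_d^{\gamma_d}\cdots Y_1^{\gamma_1}(u)(z_0)$.

Let $P$ be a product of $k$ brackets of total weight $w$. We claim that $u\mapsto P(u)(z_0)$ is a linear combination of the functionals $\partial^\gamma u(0)$ with $\gamma\cdot\omega\le w$. Indeed, two adjacent factors can be exchanged at the cost of products of $k-1$ brackets of the same total weight. The leftmost factor matters only through its value at $z_0$, so it can be replaced by a constant combination of fields $Y_i$ of no larger weight. We move each factor to the left in turn, replace it, and finally reorder. The claim follows by induction on $k$.

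Thus $P(y_i)(z_0)=0$ if $w<\omega_i$. Hence $\partial^\gamma(X_j(y_i))(0)=0$ whenever $\gamma\cdot\omega+w_j<\omega_i$. By Taylor's formula, the fields $r^{w_j}X_j$ have coefficients bounded in $C^\infty([-1,1]^d)$ in the variables $\tilde y_i=r^{-\omega_i}y_i$, as $r\to0$. Also $\partial^\gamma(t-t_0)(0)=0$ for $\gamma\cdot\omega<2$, since only $X_1,\dots,X_m$ are then involved. So $|t-t_0|\lesssim r^2$ on this cube.

Let $f_r=\chi(\tilde y)$ with $0\ne\chi\in C_c^\infty((-1,1)^d)$. Then
\[
\|X_0f_r\|\lesssim r^{-2}\|f_r\|,\qquad\|D_{\bX_\nu}^{2k}f_r\|\lesssim r^{-2k/\beta_\nu}\|f_r\|\quad(k\ge1).
\]
By interpolation $\|B_\nu^2f_r\|\lesssim r^{-2}\|f_r\|$ for $1\le\nu\le p$. These operators preserve supports in time. Hence $\|(X_0+\cA_0)f_r\|_{L^1_tL^2_x}\lesssim r^{-1}\|f_r\|$, and the hypothesis gives
\begin{equation}\label{eq:upper}
\|D_\bW^sf_r\|\lesssim r^{-1}\|f_r\| .
\end{equation}

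Suppose that the conclusion fails for some $W\in\bW$ at $z_0$. Then $W(y_i)(z_0)\ne0$ for some $i$ with $\omega_i>1/s$. For $\tau=Cr^{\omega_i}$, with $C$ large and $r$ small, $f_r$ and $e^{\tau W}f_r$ have disjoint supports. Split $f_r=f'+f''$ with $f'=\one_{[0,1/\tau]}(D_\bW)f_r$. Then
\[
\sqrt2\,\|f_r\|=\|e^{\tau W}f_r-f_r\|\le\tau\|D_\bW f'\|+2\|f''\|\le\|f_r\|+2\tau^s\|D_\bW^sf_r\| .
\]
With \eqref{eq:upper} this gives $1\lesssim r^{s\omega_i-1}$, which is false for small $r$.\qed

\subsection{Proof of Theorem~\ref{thm:nft}(ii)}

Here $n=p=1$, so $V=F=F_0$ by Lemma~\ref{lem:sa}, and we write $V'=F'$.

\smallskip\noindent\emph{Step 1: a criterion.} Suppose that $Lf=0$ has only the zero weak solution, for some elliptic form. We claim that
\begin{equation}\label{eq:sign}
\Re\pair{X_0f}f\ge0\qquad\text{for all }f\in\cG .
\end{equation}
Let $\cG_0$ be the closure of $\cD$ in $\cG$. For $f_0\in\cG_0$ and $h\in\cG$ we have $\pair{X_0f_0}h=-\overline{\pair{X_0h}{f_0}}$. As in Section~\ref{s:weak}, it follows that $L^*\colon\cG_0\to V'$ is bounded below. Its range is dense by assumption, so it is onto. Given $f\in\cG$, write $f=f_0+h$ with $f_0\in\cG_0$ and $L^*h=0$. Then $\Re\pair{X_0f}f=\Re\pair{X_0h}h=\Re a(h,h)\ge0$.

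Since \eqref{eq:sign} does not involve the form, it suffices to construct a system for which it fails.

\smallskip\noindent\emph{Step 2: the system.} A skew-Hermitian $2\times2$ matrix $A$ defines a divergence-free field on $\mathbb S^3\subset\mathbb C^2$, with flow $z\mapsto e^{\tau A^T}z$. We denote this field by $A$ as well. It acts on the linear functions $c_1z_1+c_2z_2$ by $c\mapsto Ac$. Let
\[
\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\Pi=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Put $\delta=\min(\beta-2,1)$ and fix $q>1+2/\delta$. Set
\[
\gamma=\frac{2q}{q^2-1},\qquad c_0=q^2-1+2q\gamma,\qquad\omega(y)=\big(c_0+2e^{(q-1)y}\big)^{1/2}.
\]
On $M=\R_y\times\mathbb S^3$ we take
\[
X_0=\partial_t+2e^{(q+1)y}\,\mathsf J,\qquad X_1=\omega(y)\,(\mathrm i\Pi),\qquad X_2=\partial_y+\mathsf J .
\]
Condition (H0) holds with $\varrho=\log(1+t^2+y^2)$.

The orthogonal projection onto the functions that are linear in $z$ preserves $\cD$ and commutes with the three fields. So we may work in its range. After normalising the measure, we identify this range with $L^2(\R^2_{t,y};\mathbb C^2)$. There the operator $D^2=-X_1^2-X_2^2$ acts as
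\[
\cL(u,v)=\big(-u''+u-2v',\ \omega^2v-v''+v+2u'\big).
\]
Let $\phi=(e^{-y}+\gamma e^{-qy},\,e^{-qy})$, $\psi=(0,-e^y)$ and $\mu=c_0-2\gamma$. Substitution gives
\begin{equation}\label{eq:explicit}
\cL\phi=0,\qquad2e^{(q+1)y}\mathsf J\phi=(2e^y,\,-2e^{qy}-2\gamma e^y)=(\cL-\mu)\psi .
\end{equation}

\smallskip\noindent\emph{Step 3: a flux at infinity.} Let $\chi(y)$ be smooth and real, equal to $0$ for $y\le0$ and to $1$ for $y\ge1$. Set $\Phi=\chi\phi$ and $\Psi=\chi\psi$. Let $f=\theta(t)\Phi(y)$, where $\theta\in C_c^\infty(\R)$ is real and $\int\theta^2=1$. Then $f\in L^2$ and $\cL f$ is a test function. By Lemma~\ref{lem:sa}, $f$ lies in the domain of every power of $D$. In particular $f\in V$.

By \eqref{eq:explicit}, the function $\Xi=2e^{(q+1)y}\mathsf J\Phi-(\cL-\mu)\Psi$ has compact support. For test functions $h$,
\begin{equation}\label{eq:X0f}
\pair{X_0f}h=\pair{\theta'\Phi+\theta\Xi}h+\pair{\theta\Psi}{(\cL-\mu)h} .
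\end{equation}
We have $\|\omega\Pi h\|\le\|Dh\|$, so $\|\omega^\delta\Pi h\|\le\|D^\delta h\|$ by interpolation. Moreover $\Psi=\Pi\Psi$, and $\omega^{-\delta}\Psi\in L^2(\R)$ because $\delta(q-1)>2$. Hence, for $h\in V$, the last term in \eqref{eq:X0f} is an absolutely convergent integral. It is bounded by a constant times $\|D^\delta(\cL-\mu)h\|\lesssim\|h\|_V$. Thus $f\in\cG$, and \eqref{eq:X0f} holds for all $h\in V$.

Take $h=f$, and use $\int\theta\theta'=0$ and $\mathsf J\Phi\cdot\Phi=0$. We get
\[
\pair{X_0f}f=\int_\R(\Psi\cdot\cL\Phi-\cL\Psi\cdot\Phi)\dd y=\lim_{y\to\infty}\big(X_2\psi\cdot\phi-\psi\cdot X_2\phi\big).
\]
Here $X_2\psi=(-e^y,-e^y)$, and the second component of $X_2\phi$ is $-e^{-y}+O(e^{-qy})$. The limit therefore equals $-2$, and \eqref{eq:sign} fails.\qed

\subsection{Proof of Theorem~\ref{thm:nft}(iii)}

Let $\chi\in C_c^\infty((-2,2))$ be real and equal to $1$ on $[-1,1]$. On $\mathbb T^2=(\R/2\pi\mathbb Z)^2$ take $X_0=\partial_t+\partial_y$ and $X_1=c(y)\partial_x$, where
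\[
c(y)=\sum_{k\ge10}e^{-k^2}\sin(e^ky)\,\chi\big(k^3(y-1/k)\big).
\]
The terms have disjoint supports and the series converges in $C^\infty$. Let $N_k=\lfloor e^{k^2}\rfloor$ and
\[
f_k=k^{3/2}\,e^{\mathrm iN_kx}\,\chi(t)\,\chi\big(2k^3(y-1/k)\big).
\]
On $f_k$, the operator $|X_1|$ acts as multiplication by $N_k|c|$, which is at most $1$ on the support of $f_k$. Hence $\|(X_0+\cA_0)f_k\|\lesssim k^3$ for every $\beta$. The operator $|[X_0,X_1]|$ acts as multiplication by $N_k|c'|$, which is at least $\frac12e^k|\cos(e^ky)|$ on that support. Hence $\||[X_0,X_1]|^sf_k\|\gtrsim e^{sk}$ for every $s>0$, and the estimate fails.\qed

\end{document}
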